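\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\operatorname{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pl}{\xrightarrow{+}}
\newcommand{\mi}{\xrightarrow{-}}

\title{A Short Enumeration of Hybrid Domino-Lozenge Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lai proved that the number of tilings of a symmetric quasi-hexagon, when it is not zero, is a power of $2$ times the number of lozenge tilings of a hexagon. We give a short, self-contained proof of his theorem in full generality. It rests on one direct count, which shows that exchanging two adjacent strips of the region can only change the number of tilings by a factor of $2$. The same count gives Lai's generalization of Douglas' theorem.
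\end{abstract}

\section{Introduction}

Two product formulas stand at the center of the enumeration of tilings. Write $\M(R)$ for the number of tilings of a region $R$. By MacMahon's theorem \cite{McM}, the hexagon $H_{a,b,c}$ with sides $a,b,c,a,b,c$ on the triangular lattice has
\begin{equation}\label{mac}
\M(H_{a,b,c})=\prod_{i=1}^{a}\prod_{j=1}^{b}\prod_{k=1}^{c}\frac{i+j+k-1}{i+j+k-2}
\end{equation}
lozenge tilings. By a theorem of Elkies, Kuperberg, Larsen and Propp \cite{EKLP}, the Aztec diamond of order $n$ has $2^{n(n+1)/2}$ domino tilings.

Problem 16 of Propp's list \cite{Propp} asks about regions that mix the two kinds of tiles, the quasi-hexagons. Lai \cite{Lai} solved the symmetric case, and did so for arbitrary spacings of the diagonals that define these regions. His proof rewrites the dual graph one layer at a time, using vertex splitting, three forms of urban renewal and rescaling of edge weights. It distinguishes cases by the parity of each layer and by the color of a middle row, and it treats the narrow regions separately with the Aztec diamond theorem. His companion result, which extends a theorem of Douglas \cite{Doug}, received further proofs in \cite{LaiI,LaiII}.

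In this paper we prove both results by direct counting. Each half of a quasi-hexagon is described by a word in the signs $+$ and $-$. Replacing $+-$ by $-+$ halves the number of configurations, and sorting the word leaves half of a lozenge hexagon. We use no graph transformations, weights, determinants or symmetric functions, and we assume no tiling formula.

The ingredients have a history. Encoding tilings by interlacing sequences is standard; see \cite{CLP} for lozenges, \cite{BCC,BK} for dominoes and \cite{RYG} for general mixtures. The closest work is that of Boutillier and Li \cite[Section 2]{BL}, whose marking of vertices we use. They count weighted matchings of contracting square-hexagon lattices by means of Schur function identities, and for words without two consecutive minus signs our Proposition~\ref{half} is essentially the unweighted case of their formula. Our Lemma~\ref{exchange} is a form of the commutation relation behind the dual Cauchy identity, with both variables set to $1$. That relation underlies domino shuffling \cite{EKLP}, and using it to sort a word is a known technique; see \cite{BCC,Betea} and the references there. What we add is the observation that a few lines of counting prove the form needed here, and that Lai's theorem then follows with all its cases at once. Comparing the quasi-hexagon with the one in which every diagonal is drawn, as we do in the last step, is Lai's idea.

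\section{Statement of main results}

We recall the regions of \cite{Lai}, with the square lattice turned $45^\circ$ clockwise so that its southwest-to-northeast diagonals are horizontal. These lines are called \emph{diagonals}, and consecutive ones are at distance $1$.

Let $a,d_1,\dots,d_k,d'_1,\dots,d'_l$ be positive integers. Draw in $k+l+1$ diagonals whose successive distances, from top to bottom, are $d_1,\dots,d_k,d'_l,\dots,d'_1$, and let $\ell$ be the one with $k$ drawn diagonals above it. The lattice is now divided into square and triangular \emph{cells}, which lie in horizontal \emph{rows}. An undrawn diagonal carries one row of squares. A drawn diagonal carries a row of up-pointing triangles above it and a row of down-pointing triangles below it. Color the rows alternately white and black, so that the row just below the top drawn diagonal is white.

Take two lattice points on the top drawn diagonal, $a$ cells apart. From each, descend along lattice edges to the bottom drawn diagonal, choosing every step so that the cell on its inner side is black if the step is above $\ell$, and white if it is below $\ell$. As in \cite{Lai}, the two paths are assumed not to meet. Together with the top and bottom drawn diagonals they enclose the \emph{quasi-hexagon}
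\[
\cH=H_a(d_1,\dots,d_k;d'_1,\dots,d'_l).
\]
A \emph{tile} is a union of two cells that share an edge. Thus the tilings of a region are the perfect matchings of its \emph{dual graph}, whose vertices are the cells and whose edges are the tiles.

A cell is \emph{regular} if it is a square or a triangle pointing away from $\ell$. Suppose that there are $C$ regular black cells above $\ell$, lying in $h$ rows, and $C'$ regular white cells below $\ell$, lying in $h'$ rows. The numbers $h$ and $h'$ are the \emph{upper} and \emph{lower heights}. Let $m$ and $n$ count the rows of black triangles above $\ell$ that point up and down, respectively, and put
\[
q=a+m-n.
\]

\begin{thm}[{Lai \cite[Theorem 2.1]{Lai}}]\label{main}
{\rm (a)} If $h\ne h'$, or if the bottom row of $\cH$ is white, then $\M(\cH)=0$.

{\rm (b)} If $h=h'$ and the bottom row of $\cH$ is black, then
\[
\M(\cH)=
\begin{cases}
2^{\,C+C'-h(2q-h+1)}\,\M(H_{h,q-h,h}) & \text{if } q\ge h,\\
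0 & \text{if } q<h.
\end{cases}
\]
\end{thm}

For $q=h$ the hexagon is a rhombus and has one tiling, in agreement with \eqref{mac}.

The part $\cD=D_a(d_1,\dots,d_k)$ of $\cH$ above $\ell$ is called a \emph{generalized Douglas region}. The numbers $C$, $h$ and $q$ depend only on $\cD$.

\begin{thm}[{Lai \cite[Theorem 2.3]{Lai}}]\label{douglas}
If the bottom row of $\cD$ is white and $q=h$, then $\M(\cD)=2^{\,C-h(h+1)/2}$. In all other cases $\M(\cD)=0$.
\end{thm}

\section{Preliminaries}

Write $[p]=\{1,\dots,p\}$. For finite sets of integers $T=\{t_1<\dots<t_p\}$ and $S=\{s_1<s_2<\cdots\}$, define two relations:
\begin{align*}
T\pl S\quad&\text{if } |S|=p+1 \text{ and } s_1\le t_1<s_2\le t_2<\dots\le t_p<s_{p+1},\\
T\mi S\quad&\text{if } |S|=p \text{ and } t_i-s_i\in\{0,1\} \text{ for all } i.
\end{align*}
They describe matchings in a path.

\begin{lem}[Path Lemma]\label{path}
In the path $b_1w_1b_2\cdots w_pb_{p+1}$, select the black vertices $b_x$ with $x\in X\subseteq[p+1]$ and the white vertices $w_y$ with $y\in Y\subseteq[p]$.

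{\rm (a)} The unselected vertices can be perfectly matched if and only if $Y\pl X$.

{\rm (b)} The selected vertices can be perfectly matched if and only if $X\mi Y$.

\noindent In both cases the matching is unique.
\end{lem}

\begin{proof}
A disjoint union of paths has one perfect matching if each of them has an even number of vertices, and none otherwise.

(a) The runs of unselected vertices all have even length exactly when the selected vertices, read along the path, alternate in color, starting and ending with black. Since $b_x$ precedes $w_y$ exactly when $x\le y$, this says that $Y\pl X$.

(b) Disjoint edges of a path occur one after another, so the $i$th selected black vertex must be matched to the $i$th selected white one. Now $b_x$ is adjacent to $w_y$ exactly when $x-y\in\{0,1\}$.
\end{proof}

The next lemma is the source of the power of $2$.

\begin{lem}[Exchange Lemma]\label{exchange}
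For any finite sets of integers $T$ and $S$,
\[
\#\{X: T\pl X\mi S\}=2\cdot\#\{Y: T\mi Y\pl S\}.
\]
\end{lem}

\begin{proof}
We may assume that $|T|=p$ and $|S|=p+1$, since otherwise both sides vanish. Put $t_0=-\infty$ and $t_{p+1}=+\infty$. The elements of $X$, and those of $Y$, are chosen independently of one another, subject to
\[
x_i\in\{s_i,s_i+1\}\cap(t_{i-1},t_i],\qquad
y_i\in\{t_i-1,t_i\}\cap[s_i,s_{i+1}).
\]
Both sides therefore vanish unless $s_1\le t_1\le s_2\le\dots\le t_p\le s_{p+1}$. If these inequalities hold, then $x_i$ has one possible value when $s_i\in T$ and two otherwise, and $y_i$ has one possible value when $t_i\in S$ and two otherwise. So there are $2^{|S\setminus T|}$ sets $X$ and $2^{|T\setminus S|}$ sets $Y$, and $|S\setminus T|=|T\setminus S|+1$.
\end{proof}

For a word $\sigma=\sigma_1\cdots\sigma_r$ in the signs $+$ and $-$, let $N_\sigma(S)$ be the number of chains
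\begin{equation}\label{chain}
\varnothing=S_0\xrightarrow{\sigma_1}S_1\xrightarrow{\sigma_2}\cdots\xrightarrow{\sigma_r}S_r=S,
\end{equation}
and let $e(\sigma)$ be the number of pairs $i<j$ with $\sigma_i=+$ and $\sigma_j=-$. When $\sigma$ consists of $h$ plus signs only, we write $N_h(S)$. Note that
\begin{equation}\label{trivial}
N_h(S)=0\ \text{ unless } |S|=h,\qquad\text{and}\qquad N_h([h])=1,
\end{equation}
the latter because $T\pl[p+1]$ holds only for $T=[p]$.

\begin{cor}\label{sort}
If $\sigma$ contains exactly $h$ plus signs, then $N_\sigma(S)=2^{e(\sigma)}N_h(S)$.
\end{cor}

\begin{proof}
Replacing two adjacent signs $+-$ by $-+$ lowers $e(\sigma)$ by one. It also halves $N_\sigma(S)$: fix every set of the chain except the one between these two steps, and apply Lemma~\ref{exchange}. After $e(\sigma)$ replacements all minus signs come first. They can then be dropped, because $\varnothing\mi Y$ holds only for $Y=\varnothing$.
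\end{proof}

\section{Proof of Theorem \ref{douglas}}

We count the tilings of $\cD$ in which cells along $\ell$ may be left uncovered. This count will give both theorems.

Number the diagonals from the top of $\cD$ down to $\ell$ by $0,1,\dots,r$. Let $q_j$ be the length of a row on diagonal $j$, and number the cells of each row from the left. Two consecutive rows are joined in one of two ways.
\begin{itemize}
\item \emph{Across a drawn diagonal.} The $i$th cell of one row is adjacent only to the $i$th cell of the other.
\item \emph{Across the strip between diagonals $j-1$ and $j$.} The strip consists of half-squares belonging alternately to the two rows, and by the boundary rule the first and the last are black. So the two rows form a path as in Lemma~\ref{path}, and the black row is longer by one.
\end{itemize}
Put $\sigma_j=+$ if the lower row of the $j$th strip is black, and $\sigma_j=-$ if its upper row is black. Then $q_j=q_{j-1}\pm1$, with sign $\sigma_j$. We call $\sigma$ the \emph{word} of $\cD$.

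The lower rows of the strips are the rows of squares and of up-pointing triangles. Their upper rows are the rows of squares and of down-pointing triangles. Hence $\sigma$ has $h$ plus signs, one for each regular black row, and $(h-m)+n$ minus signs. It follows that $q_r=a+m-n=q$.

If the $i$th plus sign has $e_i$ minus signs after it, then the $i$th regular black row has $q-(h-i)+e_i$ cells. Summing over $i$ gives
\begin{equation}\label{exponent}
e(\sigma)=C-\tfrac12h(2q-h+1).
\end{equation}

A \emph{partial tiling} of $\cD$ is a set of disjoint tiles in $\cD$ that covers every cell outside the bottom row. Uncovered cells are regarded as matched downward. \emph{Mark} the black cells that are matched downward and the white cells that are matched upward. The \emph{profile} of the partial tiling is the set $S\subseteq[q]$ of marked positions in the bottom row. So $S$ is the set of uncovered positions if that row is black, and the set of covered positions if it is white.

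\begin{prop}\label{half}
For each $S\subseteq[q]$, the region $\cD$ has $2^{e(\sigma)}N_h(S)$ partial tilings with profile $S$.
\end{prop}

\begin{proof}
The top row is white, so it has no marks. The tiles joining two consecutive rows cover exactly the marked cells of these rows if the upper row is black, and exactly their unmarked cells if it is white. Conversely, choose any marks outside the top row, and choose such a matching for every two consecutive rows. The union of these matchings is a partial tiling with the chosen marks.

Across a drawn diagonal, the required matching exists exactly when the two rows have the same marked positions. Thus each diagonal $j$ carries a single set $S_j\subseteq[q_j]$ of marked positions. Across the $j$th strip, by Lemma~\ref{path}, it exists exactly when $S_{j-1}\xrightarrow{\sigma_j}S_j$. In both cases it is unique.

The partial tilings with profile $S$ therefore correspond to the chains \eqref{chain} with $S_j\subseteq[q_j]$ for all $j$. These inclusions are automatic: by the definition of the two relations, $S_j\subseteq[q_j]$ and $S_{j-1}\xrightarrow{\sigma_j}S_j$ imply $S_{j-1}\subseteq[q_{j-1}]$. So the number we want is $N_\sigma(S)$, and Corollary~\ref{sort} applies.
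\end{proof}

\begin{proof}[Proof of Theorem \ref{douglas}]
The tilings of $\cD$ are its partial tilings with profile $\varnothing$ if the bottom row is black, and with profile $[q]$ if it is white. Since $\sigma_1=+$, we have $h\ge1$. By Proposition~\ref{half} and \eqref{trivial}, there are no tilings unless the bottom row is white and $q=h$. In that case there are $2^{e(\sigma)}$, and $e(\sigma)=C-h(h+1)/2$ by \eqref{exponent}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Below $\ell$ the strips have white ends. So if the bottom row of $\cH$ is white, it is longer than the only row adjacent to it, and $\cH$ has no tiling. Assume from now on that it is black.

Reflect the lower part of $\cH$ in $\ell$ and interchange its colors. The result has a white top row and strips with black ends, so it is a generalized Douglas region $\cD'$. It has $C'$ regular black cells in $h'$ rows, and $q$ cells in its bottom row. Let $\sigma'$ be its word.

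A tiling of $\cH$ amounts to partial tilings of $\cD$ and $\cD'$ that leave the same positions uncovered, these being filled by the tiles that cross $\ell$. Because the colors were interchanged, the bottom rows of $\cD$ and $\cD'$ have the same color. The condition is therefore that the two profiles agree, and Proposition~\ref{half} gives
\begin{equation}\label{glue}
\M(\cH)=2^{\,e(\sigma)+e(\sigma')}\sum_{S\subseteq[q]}N_h(S)\,N_{h'}(S).
\end{equation}
By \eqref{trivial} the sum vanishes if $h\neq h'$, which completes the proof of (a).

Let $h=h'$. By \eqref{exponent}, applied to $\cD$ and to $\cD'$, the exponent in \eqref{glue} is $C+C'-h(2q-h+1)$. The sum depends only on $h$ and $q$. By \eqref{trivial}, it is $0$ if $q<h$, and it is $1=\M(H_{h,0,h})$ if $q=h$. If $q>h$, apply \eqref{glue} to $H_{q-h}(1,\dots,1;1,\dots,1)$, with $h$ ones on each side. Up to a vertical stretch this region is the hexagon $H_{h,q-h,h}$. Its bottom row is black, it has $q$ cells along $\ell$, and both of its words consist of $h$ plus signs. Hence
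\[
\M(H_{h,q-h,h})=\sum_{S\subseteq[q]}N_h(S)^2,
\]
and (b) follows.
\end{proof}

\begin{rmk}
For the region $H_3(3,3;3,3)$ of Propp's problem, both words are ${+}{-}{+}{+}{-}{+}$. Here $h=4$, $q=5$ and $e(\sigma)=e(\sigma')=4$, so there are $2^8\,\M(H_{4,1,4})=2^9\cdot5\cdot7$ tilings.
\end{rmk}

\begin{rmk}
The proof is bijective. In Lemma~\ref{exchange} the sets $X$ and $Y$ are encoded by their free choices, which form binary strings of lengths $|T\setminus S|+1$ and $|T\setminus S|$. Removing the first bit turns an $X$ into a $Y$. In case (b) with $q\ge h$, doing this at every exchange identifies the tilings of $\cH$ with the pairs formed by a lozenge tiling of $H_{h,q-h,h}$ and a binary string of length $C+C'-h(2q-h+1)$.
\end{rmk}

\end{document}
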